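\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{THA}{Theorem A}
\newtheorem*{THB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Per}{Per}

\title{On periods and the maximal variation of hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Maximal variation, periods, Lefschetz pencils}
\subjclass[2020]{Primary: 14J10; Secondary: 14D05, 14D07}

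\begin{document}

\begin{abstract}
Bricalli and Pirola proved that every very ample linear system on a smooth projective variety $X$ of dimension $n\geq2$ has maximal variation, provided that $p_g(X)>0$ and $H^{n-1,0}(X)=0$. We give a short proof of their theorem, based on the fact that a holomorphic form has only countably many periods. With one more integral, the argument shows that the assumption on $H^{n-1,0}(X)$ can be dropped.
\end{abstract}

\maketitle

\section*{Introduction}

Let $L$ be a very ample line bundle on a smooth complex projective variety $X$. The maximal variation problem asks whether the members of $|L|$ have as many moduli as parameters. More precisely, $|L|$ has maximal variation when its general point lies on no subvariety of positive dimension along which the hyperplane sections stay isomorphic (see Definition \ref{DEF:variation}). Beauville \cite{Beau} conjectures that this is the case, even for $L$ ample, whenever $X$ is not uniruled.

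For K3 surfaces the problem was settled by Dutta and Huybrechts \cite{DH} and by Bakker \cite{Bak}, and for abelian varieties and hyperk\"ahler varieties of higher dimension by Beauville \cite{Beau}. Boij, Migliore, Mir\'o-Roig and Nagel \cite{BMMN} have recently used commutative algebra to treat $|\cO_X(1)|$ on smooth hypersurfaces of degree at least $4$ and dimension at least $2$. The broadest result that we know of is the following theorem of Bricalli and Pirola \cite[Theorem 2.1]{BP}, and our purpose is to give it a simpler proof.

\begin{THA}[Theorem \ref{THM:main}]
Let $X$ be a smooth complex projective variety of dimension $n\geq2$ with $p_g(X)>0$ and $H^{n-1,0}(X)=0$, and let $L$ be any very ample line bundle on $X$. Then $|L|$ contains a dense Zariski open set which meets no isotrivial, or even birationally isotrivial, subvariety. In particular $|L|$ has maximal variation.
\end{THA}

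The proof has two steps. Fix a nonzero holomorphic $n$-form $\omega$ on $X$. If a hyperplane section $Y$ moves in an isotrivial family, then $X$ is dominated by $C\times Y$ for some curve $C$. Integrating $\omega$ along a loop in $C$, we get a nonzero holomorphic $(n-1)$-form on $Y$ \emph{whose periods are periods of $\omega$}. This is the first step. The second is that only countably many cohomology classes have such periods. So, if the general $Y$ moves isotrivially, one of these classes remains of type $(n-1,0)$ along a whole Lefschetz pencil, and the Picard--Lefschetz formula forbids this.

Two ideas here come from \cite{BP}: pulling $\omega$ back to $C\times Y$, and reaching a contradiction because a vanishing cycle is a real class. In \cite{BP} they are linked by spreading the isotrivial curves into a family in a Hilbert scheme, passing to a ramified cover $B$ of the pencil, and computing the monodromy of $H^1(C_b)\otimes H^{n-1}(Y_b)$ for $b\in B$. Counting periods replaces this whole construction. We use one curve $C$ at a time, and never need to know how it depends on $Y$.

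The countability argument is modelled on the classical proof of the Noether--Lefschetz theorem (see \cite{Voi2}), with holomorphic forms of prescribed periods in the place of Hodge classes. The cycles on which we integrate $\omega$ are tubes, of the kind studied by Schnell \cite{Schn}. Hodge-theoretic obstructions to domination by products were studied by Schoen \cite{Sch}, and van Geemen and Voisin \cite{vGV} used a K\"unneth component of the symplectic form on an isotrivial family to constrain the fibres of a Lagrangian fibration.

The same method gives a stronger statement, which we have not found in the literature.

\begin{THB}[Theorem \ref{THM:general}]
Theorem A holds without the assumption $H^{n-1,0}(X)=0$.
\end{THB}

Section \ref{SEC:prelim} collects the standard material that we need. Theorem A is proved in Section \ref{SEC:periods} and Theorem B in Section \ref{SEC:general}. Section \ref{SEC:open} records what the method leaves open.

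\section{Notation and Preliminaries}
\label{SEC:prelim}

Throughout, $X$ is a smooth connected complex projective variety of dimension $n\geq2$, $\omega$ is a nonzero section of $K_X$, and $L$ is a very ample line bundle. We embed $X$ in $\bP^N$ by a basis $x_0,\dots,x_N$ of $H^0(X,L)$. We write $Y_t$ for the divisor given by $t\in|L|$ and $j_t:Y_t\hookrightarrow X$ for its inclusion. Finite sets count as countable.

\begin{definition}
\label{DEF:variation}
An irreducible subvariety $Z\subseteq|L|$ of positive dimension is \textnormal{isotrivial} (respectively, \textnormal{birationally isotrivial}) if the $Y_t$ are pairwise isomorphic (respectively, birational) for $t$ in a dense open subset of $Z$. The system $|L|$ has \textnormal{maximal variation} if some dense Zariski open subset of $|L|$ meets no isotrivial subvariety.
\end{definition}

Allowing $Z$ to be only connected, as in \cite{BP}, changes nothing, since one can pass to a component through the given point.

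The \emph{periods} of a class $\theta\in H^k(M,\bC)$ on a smooth projective variety $M$ form the countable set
$$\Per(\theta)=\Big\{\int_\sigma\theta\ :\ \sigma\in H_k(M,\bZ)\Big\}\subset\bC.$$
We identify holomorphic forms with their classes. If $f:M\dashrightarrow X$ is a rational map and $\theta$ is a holomorphic form on $X$, then $f^*\theta$ is holomorphic on $M$ and
\begin{equation}
\label{EQ:periods}
\Per(f^*\theta)\subseteq\Per(\theta).
\end{equation}
Indeed, a resolution $\mu:M'\to M$ of $f$ has degree one, so it is surjective on integral homology, and $\int_{\mu_*\sigma}f^*\theta=\int_{(f\mu)_*\sigma}\theta$.

We need the following textbook facts on pencils. Here $\langle\ ,\ \rangle$ is the intersection form.

\begin{fact}
\label{FACT:pencil}
A general line $\ell\subset|L|$ is a Lefschetz pencil \textnormal{\cite[Cor.~2.10]{Voi2}}. For such a pencil, let $U\subseteq\ell$ parametrize the smooth members, and fix $0\in U$.
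\begin{enumerate}
\item The spaces $H^{n-1,0}(Y_t)$ form a holomorphic subbundle of the flat bundle on $U$ with fibres $H^{n-1}(Y_t,\bC)$ \textnormal{\cite[Ch.~10]{Voi1}}.
\item The kernel of $j_{0*}:H^{n-1}(Y_0,\bC)\to H^{n+1}(X,\bC)$ is spanned by the vanishing cycles $\delta_1,\dots,\delta_r$ of the pencil, which are integral classes \textnormal{\cite[Lem.~2.26]{Voi2}}.
\item The monodromy around the $i$-th singular member is $T_i(\eta)=\eta\pm\langle\eta,\delta_i\rangle\delta_i$ \textnormal{\cite[Th.~3.16]{Voi2}}.
\end{enumerate}
\end{fact}

Since $j_0^*$ is the transpose of $j_{0*}$ under Poincar\'e duality, (2) implies that a class orthogonal to every $\delta_i$ lies in $j_0^*H^{n-1}(X,\bC)$.

Finally, let $W\subset|L|$ be the open set of smooth members, minus the finitely many that are components of the divisor of $\omega$, and put
$$\Sigma=\{s\in W\ :\ Y_s\text{ is birational to }Y_t\text{ for infinitely many }t\in W\}.$$
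Our task is to show that $\Sigma$ is not Zariski dense. The next lemma is a form of the familiar fact that an isotrivial family becomes a product after a base change.

\begin{lemma}
\label{LEM:product}
The set $\Sigma$ is constructible. For each $s\in\Sigma$ there are a smooth connected projective curve $C$, a nonconstant morphism $\tau:C\to|L|$ and a dominant rational map $\psi:C\times Y_s\dashrightarrow X$ which, for general $c\in C$, maps $\{c\}\times Y_s$ birationally onto the smooth divisor $Y_{\tau(c)}$.
\end{lemma}

\begin{proof}
Let $s,t\in W$. By adjunction, the sections $\omega x_0,\dots,\omega x_N$ restrict to canonical forms on $Y_t$, and their ratios define the inclusion $Y_t\subset\bP^N$. Pulling them back, we see that every birational map $Y_s\dashrightarrow Y_t$ is given by some $f\in H^0(K_{Y_s})^{N+1}$. These spaces are the fibres of an algebraic vector bundle $E$ on $W$.

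Let $P\subset E\times W$ be the set of triples $(s,f,t)$ such that $f$ maps $Y_s$ birationally onto $Y_t$. This means that $f$ sends the open set $\{f\neq0\}$ into $Y_t$, and that the points with exactly one preimage form a set of dimension $n-1$. By Chevalley's theorems on images and on fibre dimension, $P$ is constructible. So is its image in $W\times W$, and so is the set $\Sigma$ over which this image has infinite fibres.

If $s\in\Sigma$, the fibre $P_s$ contains an irreducible curve $c\mapsto(f_c,\tau(c))$ with $\tau$ nonconstant. Let $C$ be its smooth projective model and set $\psi(c,y)=f_c(y)$. The closure of the image of $\psi$ contains infinitely many prime divisors, so it is $X$.
\end{proof}

\section{Periods and variations}
\label{SEC:periods}

This section is devoted to the theorem of Bricalli and Pirola, including its birational form \cite[Remark 2.2]{BP}.

\begin{theorem}
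\label{THM:main}
Assume that $p_g(X)>0$ and $H^{n-1,0}(X)=0$. Then there is a dense Zariski open set $W'\subset|L|$ which meets no birationally isotrivial subvariety. Moreover, for $s\in W'$, only finitely many smooth members of $|L|$ are birational to $Y_s$.
\end{theorem}

The two steps described in the Introduction are the following two lemmas. Neither of them uses the assumption on $H^{n-1,0}(X)$.

\begin{lemma}
\label{LEM:loop}
Let $C$ be a smooth projective curve, $Y$ a smooth member of $|L|$, and $\psi:C\times Y\dashrightarrow X$ a dominant rational map. Then there is a nonzero $\eta\in H^{n-1,0}(Y)$ with $\Per(\eta)\subseteq\Per(\omega)$.
\end{lemma}

\begin{proof}
As $\psi$ is dominant, $\psi^*\omega$ is a nonzero element of $H^0(K_{C\times Y})=H^0(K_C)\otimes H^0(K_Y)$. Write $\psi^*\omega=\sum_i\alpha_i\wedge\beta_i$, with the $\beta_i$ linearly independent and $\alpha_1\neq0$. Choose $\gamma\in H_1(C,\bZ)$ with $\int_\gamma\alpha_1\neq0$. Then
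\begin{equation}
\label{EQ:eta}
\eta=\sum_i\Big(\int_\gamma\alpha_i\Big)\beta_i
\end{equation}
is nonzero. For every $\sigma\in H_{n-1}(Y,\bZ)$ we have $\int_\sigma\eta=\int_{\gamma\times\sigma}\psi^*\omega$, which lies in $\Per(\omega)$ by \eqref{EQ:periods}.
\end{proof}

\begin{lemma}
\label{LEM:countable}
Let $\Lambda\subset\bC$ be countable, and let $U$ parametrize the smooth members of a Lefschetz pencil. For all but countably many $t\in U$, every $\eta\in H^{n-1,0}(Y_t)$ with $\Per(\eta)\subseteq\Lambda$ lies in $j_t^*H^{n-1,0}(X)$.
\end{lemma}

\begin{proof}
Over the universal cover $\widetilde U$, parallel transport identifies each $H^{n-1}(Y_u,\bC)$ with $H=H^{n-1}(Y_0,\bC)$. It preserves periods and the classes restricted from $X$. By Fact \ref{FACT:pencil}(1), for each $\eta\in H$ the set
$$N_\eta=\{u\in\widetilde U\ :\ \eta\in H^{n-1,0}(Y_u)\}$$
is a closed analytic subset of a connected Riemann surface. Hence it is countable or equal to $\widetilde U$. Only countably many $\eta\in H$ have their periods in $\Lambda$, because $H_{n-1}(Y_0,\bZ)$ is finitely generated. For these $\eta$, we discard from $U$ the images of those $N_\eta$ that are countable.

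It remains to consider a class $\eta$ with $N_\eta=\widetilde U$. All its monodromy translates lie in $H^{n-1,0}(Y_0)$, and therefore so does
$$T_i(\eta)-\eta=\pm\langle\eta,\delta_i\rangle\delta_i.$$
Since $n-1>0$, a nonzero real class cannot have type $(n-1,0)$. Thus $\langle\eta,\delta_i\rangle=0$ for all $i$, and $\eta$ is the restriction of a class $\theta\in H^{n-1}(X,\bC)$. Comparing types on $Y_t$ gives $\eta=j_t^*\theta^{n-1,0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main}]
If $s\in\Sigma$, Lemmas \ref{LEM:product} and \ref{LEM:loop} give a nonzero form in $H^{n-1,0}(Y_s)$ with periods in $\Lambda=\Per(\omega)$. Since $H^{n-1,0}(X)=0$, Lemma \ref{LEM:countable} shows that
\begin{equation}
\label{EQ:countable}
\text{$\Sigma$ meets every Lefschetz pencil in a countable set.}
\end{equation}
So $\Sigma$ contains no nonempty Zariski open set and, being constructible, it is not dense. Take $W'=W\setminus\overline\Sigma$. The finiteness statement holds by the definitions of $\Sigma$ and $W$. If a birationally isotrivial subvariety met $W'$, its general point would lie both in $W'$ and in $\Sigma$, which is impossible.
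\end{proof}

\begin{remark}
We have used neither the irreducibility of the monodromy action nor the nondegeneracy of the intersection form on the vanishing cohomology. Also, since the pencil is never replaced by a ramified cover, we work with the $T_i$ themselves and not with their powers. This matters when $n$ is odd, because then $T_i^2$ is the identity.
\end{remark}

\section{The case of arbitrary varieties of positive genus}
\label{SEC:general}

When $X$ carries holomorphic $(n-1)$-forms, we need to know that the form \eqref{EQ:eta} is independent of their pull-backs. This follows from the linear equivalence of the divisors $Y_{\tau(c)}$.

\begin{theorem}
\label{THM:general}
The conclusions of Theorem \ref{THM:main} hold under the sole assumption $p_g(X)>0$.
\end{theorem}

\begin{proof}
Let $\theta_1,\dots,\theta_m$ be a basis of $H^{n-1,0}(X)$ and let $\Lambda=\Per(\omega)\cup\bigcup_k\Per(\theta_k)$. We claim that for $s\in\Sigma$ the variety $Y=Y_s$ carries $m+1$ linearly independent holomorphic $(n-1)$-forms with periods in $\Lambda$. These cannot all be restricted from $X$. So the claim and Lemma \ref{LEM:countable} give \eqref{EQ:countable}, and we conclude as before.

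Take $C,\tau,\psi$ as in Lemma \ref{LEM:product}, and $\alpha_i,\beta_i,\gamma,\eta$ as in the proof of Lemma \ref{LEM:loop}. By the K\"unneth formula,
$$\psi^*\theta_k=\eta_k+\rho_k,\qquad\eta_k\in H^{n-1,0}(Y),\quad\rho_k\in H^{1,0}(C)\otimes H^{n-2,0}(Y).$$
For general $c\in C$, the form $\eta_k$ is the pull-back of $\theta_k$ under the birational map $\psi(c,\cdot):Y\dashrightarrow Y_{\tau(c)}\subset X$. Hence the $\eta_k$ have periods in $\Lambda$, by \eqref{EQ:periods}. They are linearly independent, because $j_{\tau(c)}^*$ is injective on $H^{n-1}(X,\bC)$ by the Lefschetz hyperplane theorem \cite[Th.~1.23]{Voi2}. As $\int_Y\eta\wedge\overline\eta\neq0$, the claim follows once we show that $\int_Y\eta\wedge\overline\eta_k=0$ for every $k$.

Fix $k$ and set
$$\alpha=\sum_i\Big(\int_Y\beta_i\wedge\overline\eta_k\Big)\alpha_i\in H^{1,0}(C),\qquad\text{so that}\qquad\int_Y\eta\wedge\overline\eta_k=\int_\gamma\alpha.$$
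We show that $\alpha=0$. The divisor $D=\{(c,x):x\in Y_{\tau(c)}\}\subset C\times X$ is cut out by a section of $\tau^*\cO(1)\boxtimes L$. It is reduced and irreducible, since it contains no $\{c\}\times X$ and its general fibre over $C$ is smooth and connected. The map $(c,y)\mapsto(c,\psi(c,y))$ is birational onto $D$. Since $\overline\alpha\wedge\overline\rho_k=0$, we obtain
$$\int_D\overline\alpha\wedge\omega\wedge\overline\theta_k=\int_{C\times Y}\overline\alpha\wedge\psi^*\omega\wedge\overline\eta_k=\int_C\overline\alpha\wedge\alpha.$$
On the other hand, the class of $D$ is $a+b$ with $a\in H^2(C)$ and $b\in H^2(X)$. We have $a\wedge\overline\alpha\in H^3(C)=0$ and $b\wedge\omega\wedge\overline\theta_k\in H^{2n+1}(X)=0$. So the integral over $D$ vanishes, and $\alpha=0$.
\end{proof}

\begin{corollary}
Every very ample linear system has maximal variation on a smooth projective variety of maximal Albanese dimension $n\geq2$, and on an irregular smooth projective surface of general type.
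\end{corollary}

\begin{proof}
In the first case, some wedge product of $n$ holomorphic $1$-forms is nonzero. In the second, $\chi(\cO_X)\geq1$ gives $p_g(X)\geq q(X)>0$.
\end{proof}

The first case is treated by a separate argument in \cite[Subsection 3.2]{BP}. The second includes surfaces whose Albanese image is a curve.

\section{Open questions}
\label{SEC:open}

Two restrictions separate Theorem B from Beauville's conjecture.
\begin{enumerate}
\item Our countable set comes from a section of $K_X$. Is there a substitute for it when only a multiple of $K_X$ has sections? For Enriques surfaces, maximal variation is obtained in \cite[Subsection 3.1]{BP} by means of the K3 cover.
\item Lemma \ref{LEM:countable} relies on the existence of a Lefschetz pencil. Does Theorem B remain true for an ample line bundle whose general member is smooth?
\end{enumerate}

\end{document}
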